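\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hilbert's fourteenth problem for congruences of lines]
{On Hilbert's fourteenth Problem for additive Actions whose Orbits are Lines}
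\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the kernel of a derivation
$a_1\partial/\partial t_1+a_2\partial/\partial t_2+a_3\partial/\partial t_3$,
with $a_i\in\C[x,y,z]$, need not be finitely generated. This decides the
remaining case of Hilbert's fourteenth problem for elementary derivations.
For $m$ coefficients, we prove finite generation when their ideal has log
canonical threshold greater than $m-2$, and this bound is optimal for every
$m\ge3$. We also give a quasi-translation of $\A^5$ whose invariants are not
finitely generated.
\end{abstract}

\maketitle

\section{Introduction}
Let $D=\sum H_i\,\partial/\partial x_i$ be a nonzero derivation of
$\C[x_1,\dotsc,x_N]$ such that $DH_i=0$ for every $i$. Its flow is
$x\mapsto x+\lambda H(x)$, so its nontrivial orbits are lines, and they form a
congruence of order one. We call $D$ a \emph{quasi-translation}; the notion
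goes back to Gordan and Noether \cite{GN}, see also \cite{dB}. The question
treated here is whether the ring of invariants $\ker D$ is finitely generated,
which is a case of Hilbert's fourteenth problem.

The most studied quasi-translations are the \emph{elementary derivations of
type $(n,m)$},
\begin{equation}\label{eq:el}
D=a_1\pd{t_1}+\dotsb+a_m\pd{t_m},\qquad a_i\in\C[x_1,\dotsc,x_n],
\end{equation}
for which $N=n+m$. The counterexample of Roberts \cite{Ro} is the kernel of
such a derivation, of type $(3,4)$ (see \cite{AN}); it was generalized in
\cite{KM} and \cite{Ku}. Van den Essen and Janssen \cite{EJ} proved finite
generation when $n\le2$ or $m\le2$. This leaves the types $(n,3)$ with
$n\ge3$. For type $(3,3)$, Khoury \cite{Kh} proved finite generation when the
$a_i$ are monomials; as far as we know, the general case has remained open.
Counterexamples for the additive group are known in dimensions six and five, by
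Freudenburg \cite{Fr} and by Daigle and Freudenburg \cite{DF}, but their general
orbits are not lines. For quasi-translations we know of no earlier
counterexample in dimension less than seven.

The paper has two parts. Section~\ref{sec:gen} contains the general results.
We embed the space of the orbits of an elementary derivation in an affine
variety by means of Pl\"ucker coordinates, and we study the singularities of this
variety, in order to apply \cite{BCHM}. We then describe a three-dimensional
ring which is not finitely generated because a line bundle on a curve has
infinite order. This mechanism is due to Rees \cite{Re} and Zariski \cite{Za2};
for its use in invariant theory, see also \cite{To}. In Section~\ref{sec:ex} we
obtain that ring by localizing the invariants of explicit derivations.

To state the results, we put
\begin{equation}\label{eq:c}
r:=z^2-xy+y^2,\qquad c:=x^2z-yr.
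\end{equation}

\begin{theorem}\label{thm:el}
The kernel of the derivation
$$
c\pd{t_1}+x^4\pd{t_2}+yz^3\pd{t_3}
$$
of $\C[x,y,z,t_1,t_2,t_3]$ is not finitely generated. Hence all the elementary
derivations of type $(n,m)$ have finitely generated kernel if and only if
$n\le2$ or $m\le2$.
\end{theorem}

This example lies exactly on the border of a general criterion, in which $\lct$
denotes the log canonical threshold.

\begin{theorem}\label{thm:lct}
Let $D$ be as in \eqref{eq:el}, with $m\ge3$, and let
$\fa:=(a_1,\dotsc,a_m)$.
\begin{enumerate}
\item\label{it:pos} If $\lct(\fa)>m-2$, then $\ker D$ is finitely generated.
\item\label{it:neg} For every $m\ge3$ there is such a $D$, of type $(m,m)$, with
$\lct(\fa)=m-2$ and $\ker D$ not finitely generated.
\end{enumerate}
\end{theorem}

If we leave the elementary derivations, the dimension can be lowered once more.
The shape of the following derivation is borrowed from Winkelmann's action on
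$\C^5$, see \cite{Wi}.

\begin{theorem}\label{thm:qt}
In $\C[x,y,t_1,t_2,t_3]$, put $z:=1+x^{10}t_2-y^5t_1$, define $r$ by
\eqref{eq:c}, and put $h:=\sum_{i=0}^4(x^2z)^i(yr)^{4-i}$. Then
$$
x^{10}\pd{t_1}+y^5\pd{t_2}+h\pd{t_3}
$$
is a quasi-translation of $\A^5$ whose kernel is not finitely generated.
\end{theorem}

\section{Notation and general results}\label{sec:gen}
The ground field is $\C$, unless another one is specified. For a domain $A$ and
$0\ne f\in A$, we write $A_f:=A[1/f]$. We shall often use that localization commutes
with finite intersections of subrings of a field. Moreover, if $A$ is the kernel
of a derivation of a polynomial ring $B$, and $f,g\in A$ are coprime in $B$,
then $B=B_f\cap B_g$, and so
\begin{equation}\label{eq:cap}
A=A_f\cap A_g.
\end{equation}

A \emph{divisor over} a variety $X$ is a prime divisor $F$ on a smooth variety
with a birational morphism to $X$. For $X=\A^n$, its \emph{log discrepancy} is
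$\alpha(F):=1+\ord_F(\ud x_1\wedge\dotsb\wedge\ud x_n)>0$. The \emph{log
canonical threshold} of a nonzero ideal $\fa$ is the largest
$\lambda\le\infty$ such that $\alpha(F)\ge\lambda\ord_F(\fa)$ whenever
$\ord_F(\fa)>0$. It is computed on any log resolution, so it does not change if
we add variables. Blowing up a component of the zero locus of $\fa$, one sees that it
is at most the codimension of this locus. See \cite{La}, Chapter~9.

\subsection{The variety of the orbits}
Let $D$ be as in \eqref{eq:el}, and put $R:=\C[x_1,\dotsc,x_n]$. Dividing the
$a_i$ by a common factor does not change the kernel, so we suppose that the zero
locus $Z\subset\A^n$ of $\fa$ has codimension at least two.
Over $U:=\A^n\setminus Z$, the orbits of $D$ form the vector bundle
$V^\circ\to U$ whose fibre at $x$ is $\C^m/\C a(x)$. Since regular functions on
$U\times\A^m$ extend to $\A^{n+m}$, we have
\begin{equation}\label{eq:ker}
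\ker D=\OO(V^\circ).
\end{equation}
This gives at once the known positive cases.

\begin{proposition}[\cite{EJ}]\label{prop:ej}
If $n\le2$ or $m\le2$, then $\ker D$ is finitely generated.
\end{proposition}

\begin{proof}
The dual of $V^\circ$ is the restriction to $U$ of the module $M$ of the
syzygies of $a_1,\dotsc,a_m$, which is reflexive of rank $m-1$. Under either
hypothesis $M$ is projective. Then $\OO(V^\circ)=\Sym_R(M)$.
\end{proof}

Suppose now $m\ge3$. Let $G\subset\C^m\times\bigwedge^2\C^m$ be the affine cone
over the Grassmannian of the lines of $\p^m$, with Pl\"ucker coordinates $h_i$,
$\pi_{ij}$. It is a normal Gorenstein variety of dimension $2m-1$, see
\cite{BV}. Its open subset
$$
G^\circ:=\{h\ne0\}=\{(h,h\wedge t)\mid h\ne0,\ t\in\C^m\}
$$
is the vector bundle over $\C^m\setminus\{0\}$ with fibres $\C^m/\C h$. The
complement of $G^\circ$ is the cone over the Grassmannian of the lines of
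$\p^{m-1}$, of dimension $2m-3$. We define $V\subset\A^n\times G$ by the $m$
equations $h_i=a_i(x)$. The part of $V$ over $U$ is $V^\circ$.

\begin{proposition}\label{prop:can}
If $\lct(\fa)>m-2$, then $V$ is a normal Gorenstein variety with canonical
singularities and trivial canonical bundle.
\end{proposition}

\begin{proof}
The hypothesis implies that $Z$ has codimension at least $m-1$, so
$$
\dim(V\setminus V^\circ)\le(n-m+1)+(2m-3)=n+m-2.
$$
Every component of $V$ has dimension at least $n+(2m-1)-m=n+m-1$, and $V^\circ$
is smooth and irreducible of this dimension. Therefore $V$ is an irreducible
complete intersection in $\A^n\times G$. It is Gorenstein and generically
reduced, hence reduced.

Contract the form $\ud h_1\wedge\dotsb\wedge\ud h_m\wedge\ud t_1\wedge\dotsb\wedge\ud t_m$
with the vector field $\sum h_j\,\partial/\partial t_j$. The result descends to
a nowhere vanishing canonical form on $G^\circ$. Where $h_i\ne0$, it is
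$$
\pm h_i^{2-m}\,\ud h_1\wedge\dotsb\wedge\ud h_m\wedge\bigwedge_{j\ne i}\ud\pi_{ij},
\qquad \pi_{ij}=h_it_j-h_jt_i.
$$
Since $G\setminus G^\circ$ has codimension two, this form generates $\omega_G$.
By adjunction, the dualizing sheaf $\omega_V$ is generated by a form which, for
every $i$ with $a_i\ne0$, can be written
\begin{equation}\label{eq:om}
\omega=\pm a_i^{2-m}\,\ud x_1\wedge\dotsb\wedge\ud x_n\wedge
\bigwedge_{j\ne i}\ud\pi_{ij}.
\end{equation}

Let $F$ be a divisor over $V$, and choose $i$ with $\ord_F(a_i)=\ord_F(\fa)$.
The functions $x_1,\dotsc,x_n$ and $\pi_{ij}$, $j\ne i$, define a birational
morphism $V\to\A^{n+m-1}$. If $\alpha(F)$ is the log discrepancy of $F$ over
this affine space, \eqref{eq:om} gives
$$
1+\ord_F(\omega)=\alpha(F)-(m-2)\ord_F(\fa)>0.
$$
So $\ord_F(\omega)\ge0$ for every $F$.

In particular, $\omega$ is a section of the canonical sheaf of the normalization
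of $V$. The direct image of this sheaf is $\mathfrak{c}\cdot\omega_V$, where
$\mathfrak{c}$ is the conductor. Hence $\mathfrak{c}=\OO_V$ and $V$ is normal.
The inequalities $\ord_F(\omega)\ge0$ now say that its singularities are
canonical.
\end{proof}

We use the following two results of \cite{BCHM} (Corollary~1.4.3 and
Theorem~1.2). A quasi-projective klt variety has a small projective
$\mathbb{Q}$-factorial modification. If $f:X\to Y$ is a projective birational
morphism of normal quasi-projective varieties and $(X,\Delta)$ is a klt pair with
rational coefficients, then $\bigoplus_{k\ge0}f_*\OO_X(\lfloor k(K_X+\Delta)\rfloor)$
is a finitely generated $\OO_Y$-algebra.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:lct}\eqref{it:pos}}]
The hypothesis forces $Z$ to have codimension at least two, so the above
applies. Let $\Delta$ be the sum of the prime divisors of $V$ contained in
$V\setminus V^\circ$. Let $V'\to V$ be a small $\mathbb{Q}$-factorial
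modification and $\Delta'$ the strict transform of $\Delta$. By
Proposition~\ref{prop:can}, $K_{V'}\sim0$ and $(V',\frac1l\Delta')$ is klt for a
large integer $l$. Passing to a Veronese subring, we deduce that
$\bigoplus_{k\ge0}H^0(V,k\Delta)$ is finitely generated. As $V$ is normal, this
algebra maps onto $\bigcup_kH^0(V,k\Delta)=\OO(V^\circ)$, and we conclude by
\eqref{eq:ker}.
\end{proof}

\subsection{Pencils on a plane curve}
In this subsection $c\in\C[x,y,z]$ is any form of degree $d\ge3$ which defines
a smooth curve $C\subset\p^2$, of genus $g$. We denote by $L$ the class of a
line, as well as its pull-backs.

\begin{definition}
Let $p,q$ be forms of the same degree, not divisible by $c$. Let $\Sigma_\infty$
be the divisor of the poles of the function $\varphi:=q/p$ on $C$, and let
$\delta$ be its degree. The triple $(c,p,q)$ is \emph{admissible} if
$\delta\ge d^2$ and $d\Sigma_\infty-\delta L$ has infinite order in $\Pic(C)$.
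\end{definition}

The next lemma is the form in which we need the examples of \cite{Re} and
\cite{Za2}.

\begin{lemma}\label{lem:rz}
Let $(c,p,q)$ be admissible, let $K$ be a field containing $\C$, and let
$u\in K\setminus\C$. Put
$$
\Lambda:=K[x,y,z]_c\cap K[x,y,z]_p\Big[\frac{pu-q}{c}\Big].
$$
Then neither $\Lambda$ nor $\Lambda_{z-1}$ is a finitely generated $K$-algebra.
\end{lemma}

\begin{proof}
By flat base change we can suppose that $K$ is algebraically closed. The
ramification points of $\varphi$ and the zeros of $p$ on $C$ are defined over
$\C$. So $\Sigma:=\varphi^{-1}(u)$ consists of $\delta$ distinct points, at
which $p\ne0$, and on $\{p\ne0\}$ its ideal is $(c,pu-q)$. Clearly
$\Sigma\sim\Sigma_\infty$.

Let $\beta:S\to\p^2_K$ be the blow-up of $\Sigma$ and $\tilde C$ the strict
transform of $C$. The surface $S\setminus\tilde C$ is the union of the open sets
$\beta^{-1}\{c\ne0\}$ and $\beta^{-1}\{p\ne0\}\setminus\tilde C$. The two graded
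rings in the definition of $\Lambda$ are the rings of the sections of the
multiples of $L$ on these two sets. Therefore
$$
\Lambda=\bigoplus_{i\in\mathbb{Z}}\Lambda_i,\qquad
\Lambda_i=H^0(S\setminus\tilde C,iL)=\bigcup_{k\ge0}H^0(S,iL+k\tilde C).
$$
For $0\ne f\in\Lambda_i$, let $k(f)\ge0$ be the order of its pole along
$\tilde C$. Put $\epsilon:=\delta-d^2\ge0$. The restriction of $iL+k\tilde C$ to
$\tilde C$ is
$$
M_{i,k}:=(i+kd)L-k\Sigma,\qquad\deg M_{i,k}=di-k\epsilon.
$$

If $k(f)=0$, then $i\ge0$. If $k=k(f)\ge1$, then $f$ induces a nonzero section
of $M_{i,k}$, so $k\epsilon\le di$. In case of equality $M_{i,k}$ would be
trivial, and so would $dM_{i,k}=k(\delta L-d\Sigma)$, against the hypothesis.
Hence $k\epsilon<di$, and in particular $i\ge1$.

Suppose that $\Lambda$ has a finite set of homogeneous generators. By what
precedes, there is $\theta\ge0$ with $\theta\epsilon<d$ such that
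\begin{equation}\label{eq:theta}
k(f)\le\theta\deg f
\end{equation}
for each generator. Then \eqref{eq:theta} holds for every homogeneous $f\ne0$.

Choose a rational $\theta'>\theta$ with $\theta'\epsilon<d$. Take $i$ large and
divisible, so that $k:=\theta'i$ is an integer and $di-k\epsilon\ge2g$. Then
$H^1(M_{i,j})=0$ for $1\le j\le k$, and $H^0(M_{i,k})\ne0$. Since
$H^1(S,iL)=0$, the sequences
$$
0\to\OO_S(iL+(j-1)\tilde C)\to\OO_S(iL+j\tilde C)\to\OO_{\tilde C}(M_{i,j})\to0
$$
give $H^1(S,iL+(k-1)\tilde C)=0$ by induction. So a nonzero section of
$M_{i,k}$ lifts to some $f\in\Lambda_i$ with $k(f)=\theta'i$, which contradicts
\eqref{eq:theta}.

Finally, the automorphism of $\Lambda$ which acts as $(-1)^i$ on $\Lambda_i$
gives $\Lambda_{z-1}\cong\Lambda_{z+1}$. As $z-1$ and $z+1$ generate the unit
ideal, finite generation of $\Lambda_{z-1}$ would imply that of $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:adm}
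If $(c,p,q)$ is admissible, the kernel $A$ of
$c\,\partial/\partial t_1+p\,\partial/\partial t_2+q\,\partial/\partial t_3$ is
not finitely generated.
\end{proposition}

\begin{proof}
Put $R:=\C[x,y,z]$. The Pl\"ucker coordinates
$$
u_1:=ct_2-pt_1,\qquad u_2:=ct_3-qt_1,\qquad u_3:=pt_3-qt_2
$$
belong to $A$ and satisfy $cu_3=pu_2-qu_1$. Since
$R_c[t_1,t_2,t_3]=R_c[u_1,u_2,t_1]$, we have $A_c=R_c[u_1,u_2]$. In the same way
$A_p=R_p[u_1,u_3]$. Thus \eqref{eq:cap} gives
$$
A=R_c[u_1,u_2]\cap R_p\Big[u_1,u_2,\frac{pu_2-qu_1}{c}\Big].
$$
If we invert the nonzero elements of $\C[u_1,u_2]$, we get the ring $\Lambda$ of
Lemma~\ref{lem:rz}, with $K=\C(u_1,u_2)$ and $u=u_2/u_1$. A finite set of
generators of $A$ would generate $\Lambda$ over $K$, which is impossible.
\end{proof}

\section{Quasi-translations of $\A^6$ and $\A^5$}\label{sec:ex}
\subsection{A plane cubic}
From now on $c$ is the cubic \eqref{eq:c}. Its curve $C$ contains the points
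$O:=(0:0:1)$, $P:=(1:0:0)$, $Q:=(1:1:0)$ and $T_\pm:=(0:1:\pm\sqrt{-1})$. The
coordinate lines cut out the divisors
\begin{equation}\label{eq:div}
\dv(x)=O+T_++T_-,\qquad\dv(y)=2O+P,\qquad\dv(z)=2P+Q.
\end{equation}

\begin{lemma}\label{lem:cub}
The curve $C$ is smooth, and $L-3O$ has infinite order in $\Pic(C)$.
\end{lemma}

\begin{proof}
No coordinate line is a component of $C$, and the birational substitution
$X=z/y$, $Y=xz/y^2$ transforms $C$ into the elliptic curve
$$
Y^2+Y=X^3+X.
$$
So $C$ is an integral cubic of geometric genus one, and therefore it is smooth.
By \eqref{eq:div}, $O$ is the pole of $X$, that is, the origin of the elliptic
curve. At $P$ we have $X=0$ and $Y\ne0$, so $P=(0,-1)$. In the group law,
$2P=(1,1)$ and $X(4P)=-2/9$. On a Weierstrass equation with integer
coefficients, the coordinates of a nonzero rational torsion point are integral
at every odd prime (\cite{Si}, VIII.7.1). Hence $P$ has infinite order, and
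$L-3O\sim P-O$.
\end{proof}

\subsection{Case $N=6$}
\begin{proof}[Proof of Theorem~\textup{\ref{thm:el}}]
By \eqref{eq:div}, the poles of $yz^3/x^4$ on $C$ are
$$
\Sigma_\infty=2O+4T_++4T_-\sim4L-2O.
$$
So $\delta=10$ and $3\Sigma_\infty-10L\sim2(L-3O)$. By Lemma~\ref{lem:cub} the
triple $(c,x^4,yz^3)$ is admissible, and Proposition~\ref{prop:adm} gives the
first assertion.

Adjoining variables killed by the derivation replaces its kernel by a polynomial
ring over it. This gives a counterexample of every type $(n,m)$ with $n,m\ge3$.
The other types are covered by Proposition~\ref{prop:ej}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:lct}\eqref{it:neg}}]
Let $D_0$ be the derivation of Theorem~\ref{thm:el}, and put
$$
D:=D_0+\sum_{i=4}^mx_i\pd{t_i},\qquad\fa=(c,x^4,yz^3,x_4,\dotsc,x_m).
$$
Setting $x_i=t_i=0$ for $i\ge4$ defines a retraction of $\ker D$ onto
$\ker D_0$, so $\ker D$ is not finitely generated. By part~\eqref{it:pos},
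$\lct(\fa)\le m-2$.

On the other hand, consider the divisor of $f:=cx_4\dotsm x_m\in\fa^{m-2}$. The
blow-up of $\{x=y=z=0\}$ is a log resolution of it, whose exceptional divisor
$E$ has $\alpha(E)=3=\ord_E(f)$. So this divisor is log canonical, that is,
$\alpha(F)\ge\ord_F(f)\ge(m-2)\ord_F(\fa)$ for every $F$. Hence $\lct(\fa)=m-2$.
\end{proof}

\subsection{Case $N=5$}
Here the third coordinate of the cone over $C$ is not one of the variables, but
an invariant constructed from them.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:qt}}]
Let $D$ be the derivation of the statement, $B:=\C[x,y,t_1,t_2,t_3]$ and
$A:=\ker D$. Put $w:=z-1=x^{10}t_2-y^5t_1$. Then $Dw=0$, so $A$ contains the
polynomial ring $R:=\C[x,y,z]$. The coefficients of $D$ lie in $R$, and
therefore $D$ is a quasi-translation.

We have $B_x=R_x[t_1,t_3]$ and $B_y=R_y[t_2,t_3]$. Hence
$A_{xw}=R_{xw}[\xi]$ and $A_{yw}=R_{yw}[\eta]$, where
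$$
\xi:=\frac{x^{10}t_3-ht_1}{w},\qquad\eta:=\frac{y^5t_3-ht_2}{w}.
$$
From the two identities
$$
y^5\xi-x^{10}\eta=h,\qquad ch=x^{10}z^5-y^5r^5
$$
we obtain an element
$$
u:=\frac{c\xi+r^5}{x^{10}}=\frac{c\eta+z^5}{y^5},
$$
which is transcendental over $R$. By \eqref{eq:cap}, it lies in
$A_{xw}\cap A_{yw}=A_w$, and
$$
A_{cw}=R_{cxw}[u]\cap R_{cyw}[u]=R_{cw}[u].
$$
Moreover $c\equiv-y(z^2+y^2)\not\equiv0$ modulo $xB$, so $c$ and $x$ are coprime
in $B$. A second application of \eqref{eq:cap} gives
$$
A_w=A_{cw}\cap A_{xw}=R_{cw}[u]\cap R_{xw}\Big[u,\frac{x^{10}u-r^5}{c}\Big].
$$
If we invert the nonzero elements of $\C[u]$, we get the ring $\Lambda_{z-1}$
attached to the triple $(c,x^{10},r^5)$ and to the field $K=\C(u)$.

By Lemma~\ref{lem:rz}, it remains to check that this triple is admissible. On
$C$ we have $r^5/x^{10}=(z/y)^5$, so $\Sigma_\infty=10\,O$ by \eqref{eq:div}.
Thus $\delta=10$, and $3\Sigma_\infty-10L=-10(L-3O)$ has infinite order by
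Lemma~\ref{lem:cub}.
\end{proof}

\subsection{Concluding remarks}
The quasi-translations considered in \cite{GN} are \emph{homogeneous}, that is,
their coefficients are forms of the same degree.

\begin{corollary}
There is a homogeneous quasi-translation of $\A^6$ whose kernel is not finitely
generated.
\end{corollary}

\begin{proof}
Homogenize the coefficients of the derivation $D$ of Theorem~\ref{thm:qt} to a
common degree by means of a new variable $s$. Let $\tilde D$ be the resulting
derivation, with $\tilde Ds=0$. A form is killed by $\tilde D$ if and only if its
restriction to $s=1$ is killed by $D$. So $\tilde D$ is a quasi-translation, and
$\ker\tilde D$ maps onto $\ker D$.
\end{proof}

\begin{remark}
The examples are defined over $\mathbb{Q}$. Kernels commute with field
extensions, and finite generation is not affected by them, so the examples work
over every field of characteristic zero.
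\end{remark}

\begin{remark}
The kernel of a quasi-translation is finitely generated for $N\le3$, by
Zariski's theorem \cite{Za1}. For $N=4$ the same holds if the kernel contains a
variable, by \cite{BD}. The other quasi-translations of $\A^4$ are not treated
here, so we do not claim that the dimension in Theorem~\ref{thm:qt} is minimal.
\end{remark}

\end{document}
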